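\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Long-time tails and finite-size scaling of the heat current
auto-correlation in a disordered harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the auto-correlation of the boundary heat current in a harmonic chain
of $N$ random masses between two Langevin baths. We determine the disorder
average of its running time integral $K(\tau)$ when $\tau$ and $N$ are large,
at fixed disorder strength and any temperature difference. For fixed ends $K$
decays as $\tau^{-3/4}$ until $\tau\sim N^2$. For free ends it decays as
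$\tau^{-1/2}$ until $\tau\sim N$. We prove these laws with their exact
amplitudes, and find the crossover functions that lead to the steady values, of
order $N^{-3/2}$ and $N^{-1/2}$. The variance of the transferred heat therefore
grows as $\tau^{1/4}$ or $\tau^{1/2}$ before it becomes linear. We also obtain
the large-$N$ limit of every long-time cumulant of the heat, in closed form for
fixed ends.
\end{abstract}
\maketitle

\section{Introduction}

The Green-Kubo formula expresses a transport coefficient as the time integral of
a current auto-correlation function \cite{GK}. For a finite system attached to
heat baths there is an analogous formula for the conductance \cite{KDN}. In a
measurement the integral has to be stopped at a finite time $\tau$. One then
needs to know how the correlation decays, and how large $\tau$ must be for a
system of size $N$.

For a harmonic chain with random masses, Kundu \cite{Kundu} expressed the
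steady-state auto-correlation of the boundary current exactly in terms of phonon
Green's functions. He evaluated its time dependence numerically for short
chains. Using a frequency cutoff and numerical observations, he argued that the
integral over all times scales as $N^{-1/2}$ for free ends and as $N^{-3/2}$ for
fixed ends. The same exponents were known for the mean current
\cite{RG,CL,Dhar}. For the mean they were proved, up to constant factors, by
Verheggen \cite{Ver} (for the Rubin-Greer model) and by Ajanki and Huveneers
\cite{AH} (for fixed ends). The generating function of the long-time cumulants
is known for each realisation of the masses \cite{KSD}. Fogedby \cite{Fog}
estimated its disorder average with the cutoff approximation.

A related line of work concerns pulses reflected by weakly random media. White,
Sheng, Zhang and Papanicolaou \cite{White} found the decay of the reflected
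power at a given frequency, and Titov and Beenakker \cite{TB} related this
problem to reflection with absorption. We use that relation. We also use the
diffusion limit of transfer matrices \cite{GV,KVV}, and the description of delay
times by exponential functionals of Brownian motion \cite{TC}. These ideas do
not by themselves settle the present problem. The bath excites all frequencies,
and the disorder is not weak. With fixed ends, moreover, heat passes through
resonances too narrow for a diffusion limit to resolve.

In this paper we determine the joint dependence of the Green-Kubo integral on
$\tau$ and $N$, with complete proofs. To our knowledge the $\tau^{-3/4}$ law,
the crossover functions and the limits of the higher cumulants are new. The
results also prove the two power laws proposed in Ref.~\cite{Kundu}, and show
that a term neglected there contributes at leading order.

Section~\ref{model} defines the model. Section~\ref{calc} states the results and
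derives them from three estimates, which are proved in the appendices.
Section~\ref{disc} discusses the results and Sec.~\ref{concl} concludes.

\section{Definition of model}\label{model}

The Hamiltonian is
\begin{equation}
\mathcal H=\sum_{l=1}^N\tfrac12m_l\dot x_l^2
+\sum_{l=1}^{N-1}\tfrac12(x_{l+1}-x_l)^2+\tfrac12k'(x_1^2+x_N^2).
\end{equation}
The ends are free if $k'=0$ and fixed if $k'>0$. Particles $1$ and $N$ feel the
bath forces $-\g_L\dot x_1+\mathsf n_L$ and $-\g_R\dot x_N+\mathsf n_R$, where
$\g_{L,R}>0$ and $\mathsf n_{L,R}$ are independent Gaussian white noises of
strength $2\g_{L,R}T_{L,R}$. We set $k_B=1$ and $\Delta T=T_L-T_R$.

The masses are independent, with mean $1$ and variance $\sigma^2$. Their common
density $\rho$ is $C^1$ and strictly positive on an interval
$[m_-,m_+]\subset(0,\infty)$, and vanishes outside it. This includes the uniform
law of Ref.~\cite{Kundu}. We write $\langle\cdot\rangle$ for the thermal average
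and $\av{\cdot}$ for the average over masses.

Let $G_{ij}(t)$ be the displacement of particle $i$ after a unit impulse on
particle $j$, with the friction present, and let
$G^+(z)=\int_0^\infty e^{izt}G(t)\,dt$. The transmission coefficient and the
conductance are
\begin{equation}
\cT(\w)=4\g_L\g_R\w^2|G^+_{1N}(\w)|^2,\qquad
\kappa=\frac1{2\pi}\int_0^\infty\cT(\w)\,d\w .
\end{equation}
The boundary current is $j_L=(-\g_L\dot x_1+\mathsf n_L)\dot x_1$, with mean
$\kappa\Delta T$. After use of the fluctuation-dissipation identity given there,
the formula of Ref.~\cite{Kundu} for its connected auto-correlation reads
\begin{equation}\label{corr}
\mathcal C(t)=2\Big(\frac{\g_LT_L^2}{m_1}-T_L\Delta T\,\kappa\Big)\delta(t)
-2\g_L^2T_L^2\,\dot G_{11}(|t|)^2+2\Delta T^2\,\Psi(t)^2,
\end{equation}
where $\Psi(t)=(2\pi)^{-1}\int_0^\infty\cT(\w)\cos\w t\,d\w$.

We study $K(\tau)=\frac12\int_{-\tau}^\tau\mathcal C(t)\,dt$. The heat
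$Q(\tau)=\int_0^\tau j_L\,dt$ has variance
$\langle Q^2\rangle_c=2\int_0^\tau K$. From Eq.~(\ref{corr}),
\begin{gather}
K(\tau)=T_L^2D(\tau)-T_L\Delta T\,\kappa+\Delta T^2S(\tau),\label{split}\\
D(\tau)=\frac{\g_L}{m_1}-2\g_L^2\int_0^\tau\dot G_{11}^2\,dt,\qquad
S(\tau)=2\int_0^\tau\Psi^2\,dt .\nonumber
\end{gather}
The function $D$ decreases to $\kappa$, which is the Green-Kubo formula of
Ref.~\cite{Kundu}. The function $S$ increases to
$(4\pi)^{-1}\int_0^\infty\cT^2d\w\le\kappa/2$.

Finally, the limits $\lim_{\tau\to\infty}\langle Q^n\rangle_c/\tau$ are the
derivatives at $\chi=0$ of \cite{KSD}
\begin{equation}\label{mu}
\mu(\chi)=-\frac1{2\pi}\int_0^\infty\ln[1-\zeta\cT(\w)]\,d\w,\qquad
\zeta=\chi\Delta T+\chi^2T_LT_R<1 .
\end{equation}

\section{Calculation of the Green-Kubo integral}\label{calc}

Put $(\alpha,\beta)=(3/2,2)$ for fixed ends and $(\alpha,\beta)=(1/2,1)$ for
free ends. The limits are expressed through auxiliary random variables, whose
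expectation is denoted by $\E$.

For fixed ends let $B$ be a standard Brownian motion, and set
\begin{equation}\label{XI}
X_u=2(u+B_u),\quad I_u=\int_0^ue^{X_{u'}}du',\quad
f=\frac{\g_R}{\g_R+\g_Le^{X_u}},\quad
\Gamma=\frac{16u^2(\g_R+\g_Le^{X_u})}{\sigma^2k'^2I_u}.
\end{equation}
For free ends let $Z$ be a complex Brownian motion with $\E|Z_u|^2=2u$, and put
$a^0_{L,R}=(\g_{L,R}-1)/(\g_{L,R}+1)$. For $\re\nu\ge0$ let $b_u(\nu)$ solve the
It\^o equation
\begin{equation}\label{sde}
db=dZ-b^2\,d\bar Z-2(1+\nu)\,b\,du
\end{equation}
with $b_0=a_R^0$ and the same $Z$ for all $\nu$. With $\phi$ an independent
uniform angle, set
\[
\cA_u(\nu)=\frac{(1-|a_L^0|^2)(1-|b_u(\nu)|^2)}{|1-a_L^0e^{i\phi}b_u(\nu)|^2}.
\]

\medskip\noindent{\bf Theorem.}
(i) If $\tau\to\infty$ and $N^\beta/\tau\to\infty$, then
\begin{equation}\label{tail}
\av{K(\tau)}=(1+o(1))\,T_L^2\times
\begin{cases}
(2\g_L/k'^2)^{1/4}\,(\sigma^2\tau)^{-3/4}&\text{(fixed)},\\[3pt]
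\sqrt{2\g_L}\,(1+\g_L)^{-1}\,(\sigma^2\tau)^{-1/2}&\text{(free)}.
\end{cases}
\end{equation}
In the same limit $\av{\langle Q^2\rangle_c}$ is asymptotic to $8\tau\av K$ for
fixed ends and to $4\tau\av K$ for free ends.

(ii) For fixed ends and every $s>0$,
\begin{equation}\label{crossfix}
\lim_{N\to\infty}N^{3/2}\av{K(sN^2)}
=\frac{8^{3/2}\g_L}{\pi k'^2\sigma^3}\int_0^\infty\!du\,\sqrt u\;
\E\Big[T_LT_Rf+\Delta T^2f^2(1-f)+(1-f)(T_L^2-\Delta T^2f^2)e^{-s\Gamma}\Big].
\end{equation}

(iii) For free ends, $N^{1/2}\av{K(sN)}$ converges to a limit $\mathcal K(s)$
for all but countably many $s>0$. With $\mathsf c$ an independent standard
Cauchy variable, we have for every $p>0$
\begin{equation}\label{crossfree}
2p\int_0^\infty\! e^{-2ps}\mathcal K(s)\,ds
=\frac1{\sqrt2\,\pi\sigma}\int_0^\infty\!\frac{du}{\sqrt u}\,
\E\Big[T_L^2\cA_u\Big(\frac pu\Big)-T_L\Delta T\cA_u(0)
+\frac{\Delta T^2}2\cA_u(0)\cA_u\Big(\frac{2i\mathsf cp}u\Big)\Big].
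\end{equation}

(iv) Let $y_0=\frac12\ln(\g_R/\g_L)$, and let $\mathrm K_1$ be the modified
Bessel function. For $\zeta<1$,
\begin{equation}\label{cgf}
\lim_{N\to\infty}N^\alpha\av{\mu(\chi)}=
\begin{cases}
\displaystyle\frac{32\sqrt{\g_L\g_R}}{\pi^{3/2}k'^2\sigma^3}
\int_{-\infty}^\infty\!|y|\mathrm K_1(|y|)
\Big[\cosh(y-y_0)-\sqrt{\cosh^2(y-y_0)-\zeta}\,\Big]dy&\text{(fixed)},\\[10pt]
\displaystyle-\frac1{\sqrt2\,\pi\sigma}\int_0^\infty\frac{du}{\sqrt u}\,
\E\ln[1-\zeta\cA_u(0)]&\text{(free)}.
\end{cases}
\end{equation}
Every derivative at $\chi=0$ converges to the corresponding derivative of the
limit.
\medskip

Below, $c$ and $C$ denote positive constants that do not depend on the
frequency or on the length of the chain.

\medskip\noindent{\it Reduction to frequency integrals.}
Let $z=\w+i\eta$ with $\w>0$ and $\eta\ge0$, and put $x_l=G^+_{l1}(z)$. Define
$x_0$ and $x_{N+1}$ so that
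\begin{equation}\label{rec}
x_{l-1}+x_{l+1}=(2-m_lz^2)x_l\qquad(1\le l\le N).
\end{equation}
With $\Sigma_{L,R}=1-k'+iz\g_{L,R}$, the end conditions are
$x_{N+1}=\Sigma_Rx_N$ and $x_0=\Sigma_Lx_1+1$. The flux
$J_l=-\im(x_l\bar x_{l+1})$ obeys
\begin{equation}\label{flux}
J_{l-1}=J_l+2\w\eta\,m_l|x_l|^2,\qquad J_N=\g_R\w|x_N|^2 .
\end{equation}
Hence $r=x_0/x_1$ has $\im r<0$, and $x_1=1/(r-\Sigma_L)$. Define
\begin{equation}\label{Adef}
\cA(z)=4\g_L\w J_0=\frac{4\im\Sigma_L\,|\im r|}{|r-\Sigma_L|^2}\in[0,1].
\end{equation}
For real $z$ this is $\cT(z)$.

For a function $F(\tau)$ write
$\hat F(\eta)=2\eta\int_0^\infty e^{-2\eta\tau}F(\tau)\,d\tau$. The transform of
$\dot G_{11}$ is $\mathcal Y=-izx_1$. Energy balance gives
$\re\mathcal Y\ge\g_L|\mathcal Y|^2$, so $|x_1|\le1/(\g_L|z|)$. Since
$\dot G_{11}(0)=1/m_1$, Fourier inversion and Parseval's identity give
$\hat D=(2\pi)^{-1}\int_0^\infty(4\g_L\re\mathcal Y-4\g_L^2|\mathcal Y|^2)\,d\w$.
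The integrand equals $\cA+4\g_L\eta\re x_1-4\g_L^2\eta^2|x_1|^2$. The second
term integrates to zero because $G_{11}(0)=0$, and the third contributes at most
$\eta$ in absolute value. Applying Parseval's identity to $\Psi$ as well, we get
\begin{equation}\label{hats}
\hat D(\eta)=\frac1{2\pi}\int_0^\infty\!\cA(\w+i\eta)\,d\w+O(\eta),\qquad
\hat S(\eta)=\frac1{4\pi}\int_0^\infty\!\cT(\w)\,
\E\,\cT(\w+2\eta\mathsf c)\,d\w .
\end{equation}

It is enough to find the limits of these transforms. Indeed, suppose that the
Laplace transforms of nonnegative monotone functions converge for all $p>0$. By
the continuity theorem \cite{Feller}, their integrals over $[0,s]$ converge for
all $s>0$. Monotonicity then gives convergence of the functions at every
continuity point of the limit. We apply this to $\av D$ and $\av S$ separately.

\medskip\noindent{\it Transfer matrices.}
For small $\w$ define $q$ by $2-\w^2=2\cos q$, and put
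\[
\lambda=\sigma^2\w^2/8,
\]
the low-frequency Lyapunov exponent of Ref.~\cite{MI}. We iterate
Eq.~(\ref{rec}) from right to left. For $l=N+1-n$ let
$\varphi_n^\pm=x_{l-1}-e^{\mp iq}x_l$. Then
\begin{equation}\label{transfer}
\varphi_n=(1+ie_nP)\,U\varphi_{n-1},\qquad e_n=\frac{m_lz^2-\w^2}{2\sin q},\qquad
P=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad
U=\begin{pmatrix}e^{iq}&0\\0&e^{-iq}\end{pmatrix}.
\end{equation}
Note that $P^2=0$, so each step has determinant one. Define the reflection
coefficients $b_n=\varphi_n^+/\varphi_n^-$ and
$a_{L,R}=(\Sigma_{L,R}-e^{iq})/(\Sigma_{L,R}-e^{-iq})$, and put
$\ep_{L,R}=1-|a_{L,R}|^2$. Direct substitution gives $|b_n|<1$ and
\begin{equation}\label{Aab}
b_0=e^{-2iq}a_R,\qquad \cA(z)=\frac{\ep_L(1-|b_N|^2)}{|1-a_Lb_N|^2}.
\end{equation}
These formulas remain valid if $\re z$ differs from the reference frequency
$\w$. Let $\w\to0$ with $z-\w=O(\w^2)$. For free ends $a_{L,R}\to a^0_{L,R}$.
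For fixed ends $a_{L,R}\to1$ and $\ep_{L,R}/\w^2\to c_{L,R}=4\g_{L,R}/k'^2$.

\medskip\noindent{\it Three estimates.}
Let $\cE$ denote an exponential variable of mean one.

(A) Let $\w\to0$ with $z=\w+i\lambda\nu$ and $\lambda n\to u$, and let the
initial value $b_0$ converge in the closed disc. Then $e^{-2inq}b_n$ converges
in law, jointly for finitely many $\nu$, to the solution of Eq.~(\ref{sde})
multiplied by a random phase common to all $\nu$. For real $\nu>0$, as
$u\to\infty$ the limit law tends to the rotation-invariant law with
$|b|^2/(1-|b|^2)=\cE/(2\nu)$, uniformly in $b_0$. Moreover there is $\w_0>0$
such that, for $z=\w+i\eta$ with $\w\le\w_0$ and $0\le\eta\le\lambda$, and for
all $n$,
\begin{equation}\label{decay}
\av{(1-|b_n|^2)^{7/8}}\le C\big[\ep_R^{7/8}e^{-c\w^2n}+(\eta/\w^2)^{7/8}\big].
\end{equation}

(B) Consider fixed ends and the last $n$ steps, with $\lambda n$ in a compact
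subset of $(0,\infty)$. Condition on the incoming value $b_{\rm in}=b_{N-n}$.
For small $\w$ and $0\le\eta\le C\w^4$,
\begin{equation}\label{apriori}
\av{\cA(\w+i\eta)\,|\,b_{\rm in}}\le C\,\frac{\ep_L\,y}{\ep_L+y},\qquad
y=1-|b_{\rm in}|^2+n\eta .
\end{equation}
Next let $\w\to0$, $\lambda n\to u$ and $(1-|b_{\rm in}|^2)/\w^2\to Y_0<\infty$.
Take $z=\w+\w^4w$ and $z'=\w+\w^4w'$, with $w,w'$ fixed in the closed upper
half-plane, and suppose that $b_{\rm in}(z')=b_{\rm in}(z)+O(\w^4)$. Put
$\theta_0=\frac12\arg b_{\rm in}$ and $\theta_*=-\frac12\arg a_L$. For
continuous $\Phi$ on $[0,1]^2$ with $|\Phi(x,x')|\le Cx$,
\begin{equation}\label{local}
\w^{-2}\av{\Phi(\cA(z),\cA(z'))\,|\,b_{\rm in}}
=g_u(\theta_*-\theta_0-nq)\int_{-\infty}^\infty\frac{d\xi}\pi\,
\E\,\Phi\big(\cA_*(\xi,w),\cA_*(\xi,w')\big)+o(1).
\end{equation}
Here $g_u(\theta)=\sum_{k\in\mathbb Z}e^{-6k^2u+2ik\theta}$ and
\begin{equation}\label{Astar}
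\cA_*(\xi,w)=\frac{c_LY}{4(\xi+v\re w)^2+(c_L+Y)^2/4},\qquad
Y=Y_0e^{-X_u}+4v\im w,\qquad v=\frac8{\sigma^2}I_ue^{-X_u}.
\end{equation}

(C) Fix $p>0$. Uniformly for $N\ge\ell$ and $0\le\eta\le p\ell^{-\beta}$,
\begin{equation}\label{window}
\lim_{\delta\to0}\limsup_{\ell\to\infty}\;\ell^\alpha
\int_{\lambda\ell\notin[\delta,1/\delta]}\av{\cA(\w+i\eta)}\,d\w=0 .
\end{equation}

By (C), in Eqs.~(\ref{mu}) and (\ref{hats}) we may restrict $\lambda\ell$ to a
compact subset of $(0,\infty)$. There the averaged integrands are $O(1)$ for
free ends, and $O(\w^2)$ for fixed ends by Eq.~(\ref{apriori}). Dominated
convergence therefore applies, both in the frequency and in $\mathsf c$. In
particular $\av\kappa\le CN^{-\alpha}$.

\medskip\noindent{\it Fixed ends, $\tau\sim N^2$.}
Take $\ell=n=N$, $\eta=p/N^2$ and $u=\lambda N$, so that $Y_0=c_R$. We have
$\theta_0,\theta_*\to0$ and $Nq=\sqrt{8uN}/\sigma+o(1)$. By the Riemann-Lebesgue
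lemma, $g_u$ may be replaced by $1$ in the integral over $u$. The measure is
\[
\frac{c_L\w^2d\w}{2\pi}=N^{-3/2}\,\frac{8^{3/2}\g_L}{\pi k'^2\sigma^3}\,\sqrt u\,du .
\]
Put $d=c_L+c_Re^{-X_u}$. Then $c_L=(1-f)d$, and $4v\eta/\w^4=2pd/\Gamma$. For
real $w$, the function $\cA_*$ is a Lorentzian in $\xi$ of height $4f(1-f)$ and
half-width $d/4$. The Cauchy average in Eq.~(\ref{hats}) preserves its area and
increases its half-width by $pd/\Gamma$. Elementary integration gives
\begin{align}
\int\frac{d\xi}\pi\,\cA_*(\xi,i\eta/\w^4)
&=\frac{c_LY}{c_L+Y}=c_L\Big[f+(1-f)\frac{2p}{\Gamma+2p}\Big],\label{i1}\\
\frac12\int\frac{d\xi}\pi\,\cA_*(\xi,0)\,
\E_{\mathsf c}\,\cA_*(\xi,2\eta\mathsf c/\w^4)
&=c_Lf^2(1-f)\frac{\Gamma}{\Gamma+2p},\label{i2}\\
-\int\frac{d\xi}\pi\,\ln[1-\zeta\cA_*(\xi,0)]
&=c_L\,\frac{1-\sqrt{1-4\zeta f(1-f)}}{2(1-f)}.\label{i3}
\end{align}
Equation~(\ref{i1}) gives $\hat D$, and at $p=0$ it gives $\kappa$.
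Equation~(\ref{i2}) gives $\hat S$. Since $2p/(\Gamma+2p)$ is the transform of
$e^{-s\Gamma}$, Eq.~(\ref{split}) yields Eq.~(\ref{crossfix}).

For the cumulants we use the Gaussian density of $X_u$ in the identity
\[
\int_0^\infty\sqrt u\;\frac{e^{-(x-2u)^2/8u}}{\sqrt{8\pi u}}\,du
=\frac{e^{x/2}\,|x|\,\mathrm K_1(|x|/2)}{\sqrt{8\pi}} .
\]
With $X_u=2y$, the right side of Eq.~(\ref{i3}) is
$c_Le^{y_0-y}[\cosh(y-y_0)-(\cosh^2(y-y_0)-\zeta)^{1/2}]$. This proves the first
line of Eq.~(\ref{cgf}). Each derivative of $\mu$ at $\chi=0$ is the integral of
a polynomial in $\cT$ without constant term, so the same argument covers it.

\medskip\noindent{\it Free ends, $\tau\sim N$.}
Take $\ell=N$, $\eta=p/N$ and $u=\lambda N$. Then $\nu=p/u$, and
$d\w/2\pi=N^{-1/2}du/(\sqrt{2u}\,\pi\sigma)$. Since $|a_L^0|<1$, the expression
in Eq.~(\ref{Aab}) is uniformly continuous in $b_N$, and (A) applies. On
integration over $u$, the phase $e^{2iNq}$ becomes uniform by the
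Riemann-Lebesgue lemma. It absorbs the common random phase in (A).
Equations~(\ref{mu}) and (\ref{hats}) now give the second line of
Eq.~(\ref{cgf}) and Eq.~(\ref{crossfree}).

By Eq.~(\ref{decay}) and $\cA\le1$, the limit of $N^{1/2}\av{\hat D}$ is
$O(\sqrt p)$ for large $p$. So the limiting measure has no atom at $s=0$, and
Eq.~(\ref{crossfree}) is the transform of the function $\mathcal K$ alone.

\medskip\noindent{\it The regime $\tau\ll N^\beta$.}
Take $\ell=\tau^{1/\beta}$ and $\eta=p\ell^{-\beta}$. Since $N/\ell\to\infty$,
both $\av\kappa$ and $\av S$ are $o(\ell^{-\alpha})$, and only $D$ remains. Fix
$\lambda\ell$. Condition on all but the last $n=\lceil u/\lambda\rceil$ steps,
let $\ell\to\infty$, and then let $u\to\infty$.

For free ends, (A) gives the stationary law for $b_N$, whatever the incoming
value. With $W=|b_N|^2/(1-|b_N|^2)$, the angular average of Eq.~(\ref{Aab}) is
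$\ep_L/(1+\ep_LW)$, and $W=\lambda\cE/2\eta$.

For fixed ends, Eq.~(\ref{decay}) shows that $(1-|b_{\rm in}|^2)/\w^2$ is tight,
uniformly in $u$. Equation~(\ref{apriori}), applied to the last
$\lceil1/\lambda\rceil$ steps, shows that its large values are negligible.
Equation~(\ref{local}) holds along every sequence of incoming values, hence
uniformly in $\theta_0$ and for bounded $Y_0$. As $u\to\infty$ we have $g_u\to1$
and $e^{-X_u}\to0$. By time reversal $I_ue^{-X_u}$ has the law of
$\int_0^ue^{-X_{u'}}du'$, and Dufresne's identity \cite{Duf} states that
$\int_0^\infty e^{-2(u+B_u)}du$ has the law of $1/(2\cE)$. Thus $Y$ converges in
law to $2\eta/(\lambda\w^2\cE)$, and we insert this in $c_LY/(c_L+Y)$.

In both cases the result is
\[
\av{\cA(\w+i\eta)}=(1+o(1))\;\ep_L\,\E\frac{2\eta}{2\eta+\ep_L\lambda\cE}.
\]
The right side is the transform of
$\ep_L\E e^{-\ep_L\lambda\cE\tau}=\ep_L/(1+\ep_L\lambda\tau)$. Hence
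\begin{equation}\label{master}
\av{D(\tau)}=\frac{1+o(1)}{2\pi}\int_0^\infty
\frac{\ep_L\,d\w}{1+\ep_L\sigma^2\w^2\tau/8},
\end{equation}
with $\ep_L=4\g_L\w^2/k'^2$ for fixed ends and $\ep_L=4\g_L/(1+\g_L)^2$ for free
ends. These integrals give Eq.~(\ref{tail}). The statement about the variance
follows because the integrals over $[0,s]$ converge too. This proves the
theorem, given (A), (B) and (C).

\section{Discussions}\label{disc}

The exponents have a simple interpretation. A mode of frequency $\w$ localised
next to the bath relaxes at a rate of order $\ep_L\lambda$. This is $\w^4$ for a
fixed end and $\w^2$ for a free end. About $\int d\w/\lambda$ such modes have
relaxed by time $\tau$, where the integral starts at $\w\sim\tau^{-1/2\beta}$.
Each adds an amount of order $T_L^2$ to the variance, which therefore grows as
$\tau^{1/2\beta}$. The growth changes when the localisation length of the
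slowest of these modes reaches $N$, that is at $\tau\sim N^\beta$.

Averaged over any window $[t,(1+\delta)t]$ in the range $1\ll t\ll N^\beta$, the
function $\av{\mathcal C(t)}$ is negative. It decays as $t^{-7/4}$ for fixed
ends and as $t^{-3/2}$ for free ends. The second exponent is the one suggested
by integrating the power spectrum of Ref.~\cite{White} over frequency; estimate
(C) justifies such an integration at fixed disorder. In equilibrium, a
Green-Kubo integral stopped at $1\ll\tau\ll N^\beta$ overestimates the mean
conductance by a factor of order $(N^\beta/\tau)^{\alpha/\beta}$. With fixed
ends one must thus integrate far beyond the sound crossing time.

At infinite time
$K(\infty)=T_LT_R\kappa+\Delta T^2(4\pi)^{-1}\int_0^\infty\cT^2d\w$. In
Ref.~\cite{Kundu} the second term was dropped, because $\av{\cT^2}$ appeared
numerically to be much smaller than $\av\cT$. Equation~(\ref{cgf}) shows that
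the two terms have the same order for both boundary conditions. For fixed ends
\begin{equation}
\lim_{N\to\infty}\frac{\av{K(\infty)}}{\av\kappa}
=T_LT_R+\frac{\mathcal I_3}{4\mathcal I_1}\Delta T^2,\qquad
\mathcal I_n=\int_{-\infty}^\infty\frac{|y|\mathrm K_1(|y|)}{\cosh^n(y-y_0)}\,dy .
\end{equation}
The transmission is typically small, but its integral comes from narrow peaks of
height of order one. For fixed ends, the limiting ratios of averaged cumulants
depend only on the temperatures and on $\g_R/\g_L$. They do not depend on the
mass distribution or on $k'$.

\section{Conclusion}\label{concl}

We have found the long-time tail of the Green-Kubo integral of the disordered
harmonic chain, its crossover to the steady value, and the large-$N$ form of all
long-time cumulants of the heat. The results concern disorder averages and the
time integral of the correlation function. We have not proved self-averaging, or
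pointwise asymptotics of $\av{\mathcal C(t)}$, and we have not treated chains
with bulk pinning.

\appendix
\section{Proof of estimate (A)}

The diffusion limit below is the analogue for random masses of the one in
Ref.~\cite{KVV}. Let $M_n$ be the product of $n$ steps of Eq.~(\ref{transfer}).
Then $\tilde M_n=U^{-n}M_n$ satisfies
\[
\tilde M_n=(1+ie_nP_n)\tilde M_{n-1},\qquad
P_n=\begin{pmatrix}1&-e^{-2inq}\\e^{2inq}&-1\end{pmatrix}.
\]
For bounded $\nu$ we have $e_n=O(\w)$ and $\av{e_n}=O(\w^2)$. Taylor expansion
of the Hilbert-Schmidt norm gives, for every integer $k\ge1$,
\begin{equation}\label{mom}
\av{\|M_n\|^{2k}}\le C_k\,e^{C_k\w^2n},\qquad \|M_n^{-1}\|=\|M_n\| .
\end{equation}

The variable $e_n$ is the sum of a centred real term of variance
$2\lambda(1+o(1))$ and a term $i\lambda\nu m_l(1+o(1))$. The sums
$\lambda\sum_je^{2ijq}$ and $\lambda\sum_je^{4ijq}$ are $O(\w)$. By the
invariance principle, $\sum_{j\le u/\lambda}ie_jP_j$ converges as a process to
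the driving term of
\begin{equation}\label{msde}
d\tilde M=\begin{pmatrix}i\sqrt2\,dB'-\nu\,du&dZ\\
d\bar Z&-i\sqrt2\,dB'+\nu\,du\end{pmatrix}\tilde M,\qquad \tilde M_0=1,
\end{equation}
where $B'$ is a standard Brownian motion independent of $Z$. The discrete
driving term is a martingale of bounded quadratic variation plus a process of
bounded variation. Under these conditions the solutions converge in law as
processes together with the driving terms \cite{KP}. This holds jointly for
finitely many $\nu$.

For $\varphi=\tilde M\varphi_0$ and $b=\varphi^+/\varphi^-$, It\^o's formula
gives
\begin{gather}
d\ln\varphi^-=b\,d\bar Z-i\sqrt2\,dB'+(1+\nu)\,du,\label{lnphi}\\
db=dZ-b^2d\bar Z+2\sqrt2\,ib\,dB'-(6+2\nu)\,b\,du .\nonumber
\end{gather}
So $e^{-2\sqrt2iB'}b$ solves Eq.~(\ref{sde}) with the Brownian motion
$\int e^{-2\sqrt2iB'}dZ$. This is the first claim of (A).

Let now $\nu\ge0$ be real. The martingale part of $\ln|\varphi^-|$ has quadratic
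variation at most $u$, and the drift is at least $u$. For $0<\varsigma<1$ and
all $|b_0|\le1$ it follows that
\begin{equation}\label{frac}
\E\,|\varphi_0^-/\varphi_u^-|^{2\varsigma}\le e^{-2\varsigma(1-\varsigma)u}.
\end{equation}
The process $W=|b|^2/(1-|b|^2)$ has generator
$2\partial_WW(1+W)\partial_W-4\nu W(1+W)\partial_W$. For $\nu>0$ its stationary
density is $2\nu e^{-2\nu W}$, as is known for absorbing wires \cite{PK}. The
equation for $b$ is covariant under rotations, so the law stated in (A) is
stationary. Take two initial values $b_0,b_0'$, normalised by $\varphi_0^-=1$.
Since $\det\tilde M=1$, their images differ by
$(b_0-b_0')/(\varphi_u^-\varphi_u'^-)$. The Cauchy-Schwarz inequality and
Eq.~(\ref{frac}) give $\E|b_u-b_u'|^{1/2}\le Ce^{-u/2}$. This proves uniform
convergence to the stationary law.

Finally put $n_0=\lceil1/\lambda\rceil$ and $\varsigma=7/8$. For small $\w$ we
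claim that $\av{|\varphi^-_0/\varphi^-_{n_0}|^{2\varsigma}}\le e^{-1/8}$ for all
$|b_0|\le1$ and $0\le\eta\le\lambda$. Otherwise there would be a violating
sequence with $\w\to0$ along which $b_0$ and $\nu$ converge. By
Eq.~(\ref{mom}) the expectations would converge, and Eq.~(\ref{frac}) bounds the
limit by $e^{-7/32}$, a contradiction. Iteration gives
$\av{|\varphi_i^-/\varphi_n^-|^{2\varsigma}\,|\,b_i}\le Ce^{-c\w^2(n-i)}$.

We have $|\varphi_n^-|^2-|\varphi_n^+|^2=4J_{N-n}\sin q$. Thus Eq.~(\ref{flux})
implies
\[
1-|b_n|^2\le\ep_R\,|\varphi_0^-/\varphi_n^-|^2
+C\eta\sum_{i<n}|\varphi_i^-/\varphi_n^-|^2 .
\]
Split the sum into blocks of length at most $n_0$, counted back from $n$, and
use the subadditivity of $x^\varsigma$. In the $k$th block, condition on the
value of $b$ at the end of the block. The preceding bound, Jensen's inequality
and Eq.~(\ref{mom}) show that the block contributes at most
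$C(\eta n_0)^\varsigma e^{-ck}$. Summing over $k$ gives Eq.~(\ref{decay}).

\section{Proof of estimate (B)}

Number the last $n$ steps and their masses from $1$ to $n$. Let $M_j$ be the
partial products at the real point $z=\w$, and put
\[
\Lambda=\|M_n\|^2+n^{-1}\sum_{j=0}^n\|M_j\|^2 .
\]
By Eq.~(\ref{mom}), all moments of $\Lambda$ are bounded. Write
$M_j(e^{i\theta_0},e^{-i\theta_0})^T=R_j(e^{i\theta_j},e^{-i\theta_j})^T$ and
$\vartheta_j=\theta_{j-1}+q$. Then $\cot\theta_j=\cot\vartheta_j-2e_j$ and
$R_j\sin\theta_j=R_{j-1}\sin\vartheta_j$. Define
\[
\hat X=\ln R_n^2,\qquad
\hat I=\frac{2\lambda\w}{\sin q}\sum_jm_jR_{j-1}^2\sin^2\vartheta_j .
\]
Differentiating the recursion at fixed reference frequency gives
\begin{equation}\label{deriv}
\frac{\partial\theta_n}{\partial\theta_0}=e^{-\hat X},\qquad
\frac{\partial\theta_n}{\partial e_j}=\frac{2R_{j-1}^2\sin^2\vartheta_j}{R_n^2},
\qquad\frac{\partial\theta_n}{\partial z}=\frac{\hat Ie^{-\hat X}}{\lambda}.
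\end{equation}
In Eq.~(\ref{lnphi}) with $\nu=0$ and $|b|=1$, the real and imaginary parts of
$b\,d\bar Z$ are independent Brownian increments. Therefore
$(\theta_n-\theta_0-nq,\hat X,\hat I)$ converges in law to $(\Theta,X_u,I_u)$,
where $\Theta$ is centred Gaussian with variance $3u$ and is independent of $X$.
For $\hat I$ we use that the limiting path is continuous, so that
$2m_j\sin^2\vartheta_j$ averages to one. The density of $\Theta$ modulo $\pi$ is
$g_u/\pi$.

\medskip\noindent{\it Density of the phase.}
Resonances have width $\w^2$ in $\theta_n$, so weak convergence is not enough.
Ajanki and Huveneers \cite{AH} bounded the density of this phase up to
constants. We need its limit, and obtain it by an integration by parts of the
kind used in Malliavin calculus \cite{BBM}.

Let $h(m)=(m-m_-)(m_+-m)$ and $\cD=\w\sum_jh(m_j)\,\partial/\partial m_j$. For
smooth $H$,
\[
\av{\cD H}=-\av{\mathcal RH},\qquad
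\mathcal R=\w\sum_j(h\rho)'(m_j)/\rho(m_j).
\]
The summands are independent, bounded and centred, and $n\w^2$ is bounded. So
$\mathcal R$ has bounded moments.

Call $H$ tame if $|H|+|\cD H|$ is bounded by a constant times a power of
$\Lambda$. We have $\cD M_k=iM_k\sum_{j\le k}(\cD e_j)M_j^{-1}PM_j$ and
$\cD e_j=O(1/n)$, so $\|\cD M_k\|\le C\Lambda\|M_k\|$. Also $R_n^{-2}\le\Lambda$,
and $R_{j-1}\sin\vartheta_j$ is linear in $M_{j-1}$. Hence powers of $\Lambda$
are tame, as are compactly supported $C^1$ functions of $(\hat X,\hat I)$. So is
\[
V=\cD\theta_n=\frac{\w^3}{R_n^2\sin q}\sum_jh(m_j)R_{j-1}^2\sin^2\vartheta_j .
\]

Each moment of $1/V$ is bounded for small $\w$. Indeed, the Cauchy-Schwarz
inequality gives
\[
V\ge c\Lambda^{-2}\Big(n^{-1}\sum_j\sqrt{h(m_j)}\,|\sin\vartheta_j|\Big)^2 .
\]
The increments $\vartheta_{j+1}-\vartheta_j=q+2e_j\sin^2\vartheta_j+O(\w^2)$ lie
in $[c\w,C\w]$, because $m_->0$. So in every realisation at least
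$n'=\lceil cn\rceil$ indices have $|\sin\vartheta_j|\ge1/2$. The angle
$\vartheta_j$ depends only on earlier masses. The masses at the first $n'$ such
indices are therefore independent with density $\rho$. By the
arithmetic-geometric mean inequality, the mean of their values of $\sqrt h$ has
$k$th negative moment at most
$\av{h^{-k/2n'}}^{n'}\le\av{h^{-1/2}}^k<\infty$, once $n'\ge k$.

Let $F$ be $C^1$ and $\pi$-periodic, and let $H$ be tame. Integrate
$F(\theta_n)H/(V+\delta)$ by parts and let $\delta\to0$. This gives
\begin{equation}\label{ibp}
|\av{F'(\theta_n)H}|=\big|\av{F(\theta_n)\{\cD(H/V)+\mathcal RH/V\}}\big|
\le C\av{F(\theta_n)^2}^{1/2}.
\end{equation}
Given a periodic $\psi\ge0$, take $F'=\psi-\pi^{-1}\int_0^\pi\psi$ with
$F(0)=0$. Then $|F|\le\int_0^\pi\psi$, and so for every $k$
\begin{equation}\label{dens}
\av{\psi(\theta_n)\Lambda^k}\le C_k\int_0^\pi\psi(\theta)\,d\theta .
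\end{equation}
In particular $\theta_n$ has a bounded density, and the right side of
Eq.~(\ref{ibp}) is at most $C\|F\|_{L^2}$. Thus the density of the measure
$\av{H;\theta_n\in d\theta}$ has a derivative bounded in $L^2$. These densities
are bounded and equicontinuous, so their weak convergence is uniform
convergence. For a compactly supported $C^1$ function $H(\hat X,\hat I)$ the
density is therefore
\begin{equation}\label{llt}
\pi^{-1}g_u(\theta-\theta_0-nq)\,\E H(X_u,I_u)+o(1),
\end{equation}
uniformly in $\theta$ and $\theta_0$.

\medskip\noindent{\it Shape of a resonance.}
Since $P^2=0$, the product at a nearby frequency is
\[
M_n(z)=M_n\prod_{j=n}^1\big[1+i(e_j(z)-e_j(\w))\,M_j^{-1}PM_j\big].
\]
The last product differs from the identity by at most
$e^{Cn|z-\w|\Lambda}-1$ in norm. Write $b_{\rm in}=e^{2i\theta_{\rm in}}$ and
$b_N=e^{2i\theta}$ with complex angles. Using
$R_n^{-1},\|M_n\|\le\Lambda^{1/2}$, we see that $\theta$ is holomorphic in
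$(\theta_{\rm in},z)$, with $|\theta-\theta_n|\le1$, in the region
\[
\mathsf y=|\theta_{\rm in}-\theta_0|+n|z-\w|\le c\Lambda^{-2}.
\]
In half of this region Cauchy's estimates and Eq.~(\ref{deriv}) give
$|\theta-\theta_n|\le C\Lambda^2\mathsf y$ and
\begin{equation}\label{taylor}
\theta=\theta_n+e^{-\hat X}\big[\theta_{\rm in}-\theta_0+(z-\w)\hat I/\lambda\big]
+O(\Lambda^4\mathsf y^2).
\end{equation}

Let $y$ be as in Eq.~(\ref{apriori}). Two bounds hold in every realisation:
\begin{equation}\label{two}
|b_N-e^{2i\theta_n}|\le C\Lambda^2y,\qquad |1-a_Lb_N|\ge c(\ep_L+y)/\Lambda .
\end{equation}
The first follows from Cauchy's estimate if $\Lambda^2y$ is small, and is
trivial otherwise. For the second, note that
$2|1-a_Lb_N|\ge\max(\ep_L,1-|b_N|^2)$ and $n\eta\le C\ep_L$. If
$n\eta\Lambda>1$, then $\ep_L\ge c/\Lambda$, which suffices. Otherwise
$\|M_n(z)\|^2\le C\Lambda$, and the monotonicity of the flux gives
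$1-|b_N|^2\ge c(1-|b_{\rm in}|^2)/\Lambda$.

Let $\w^2\xi$ be the value of $\theta_n-\theta_*$ reduced to $(-\pi/2,\pi/2]$.
Equation~(\ref{two}) implies $1-|b_N|^2\le C\Lambda^2y$ and
$\w^2|\xi|\le C|1-a_Le^{2i\theta_n}|\le C\Lambda^3|1-a_Lb_N|$. Hence
\begin{equation}\label{dom}
\cA\le C\Lambda^8\,\frac{\ep_L\,y}{(\ep_L+y)^2+\w^4\xi^2}.
\end{equation}
Together with Eq.~(\ref{dens}), this proves Eq.~(\ref{apriori}).

In the setting of Eq.~(\ref{local}), the same argument gives
$\cA\le C\Lambda^8/(1+\xi^2)$. Also $|\hat X|+\hat I\le C\Lambda$. By
Eq.~(\ref{dens}), the event that one of $|\xi|$, $|\hat X|$, $\hat I$, $\Lambda$
exceeds $1/\delta$ contributes at most $C\delta$ to the left side of
Eq.~(\ref{local}). We may therefore insert a continuous cutoff in
$(\xi,\hat X,\hat I)$. Its support has probability $O(\w^2)$, and the part of it
where $\Lambda$ is large is again negligible by Eq.~(\ref{dens}). For bounded
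$\Lambda$ and $\xi$, Eq.~(\ref{taylor}) gives
\[
1-|b_N|^2=\w^2(Y+o(1)),\qquad
\ln(a_Lb_N)=\w^2\big[2i(\xi+v\re w)-\tfrac12(c_L+Y)+o(1)\big],
\]
with $Y$ and $v$ evaluated at $(\hat X,\hat I)$. So $\cA=\cA_*+o(1)$ uniformly,
and likewise at $z'$.

It remains to average a compactly supported continuous function of
$(\xi,\hat X,\hat I)$. Approximate it uniformly by sums of products
$\psi(\xi)H(\hat X,\hat I)$. Equation~(\ref{dens}) controls the error, and
Eq.~(\ref{llt}) gives the average of each product. Since
$\int\cA_*d\xi\le\pi c_L$, the cutoff can be removed in the limit. This proves
Eq.~(\ref{local}).

\section{Proof of estimate (C)}

\noindent{\it Low frequencies.}
The range $\lambda\ell<\delta$ is $\w<\Omega=(8\delta/\sigma^2\ell)^{1/2}$. For
free ends, $\cA\le1$ bounds its contribution by $\Omega$.

For fixed ends we use $\cA\le4\g_L\w\im x_1$. As a function of $z'^2$, with $z'$
in the first quadrant, $\im x_1(i\eta+z')$ is positive and harmonic in the upper
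half-plane. It therefore dominates the Poisson integral of its boundary values.
Evaluating at $z_*=i\eta+\Omega e^{i\pi/4}$ gives
\[
\int_0^\Omega\cA(\w+i\eta)\,d\w\le C\Omega^2\im x_1(z_*).
\]
At $z=z_*$ consider the form
\[
\mathfrak q(x,\psi)=-z^2\sum_{l=1}^Nm_lx_l\bar\psi_l
+\sum_{l=1}^{N-1}(x_l-x_{l+1})(\bar\psi_l-\bar\psi_{l+1})
+(k'-iz\g_R)x_N\bar\psi_N .
\]
Its coefficients lie in the closed fourth quadrant. Let $|\mathfrak q|$ be the
quadratic form with the coefficients replaced by their moduli. Rescale the
solution so that $x_1=1$. Then $\mathfrak q(x,\psi)=r-1$ whenever $\psi_1=1$.
Taking $\psi=x$ gives $\re r\ge1$ and $|\mathfrak q|(x)\le\sqrt2\,|r-1|$. The
Cauchy-Schwarz inequality then gives $|r-1|\le\sqrt2\,|\mathfrak q|(\psi)$.

For large $\ell$ we have $\eta\le\Omega$ and $N-1\ge1/\Omega$. The choice
$\psi_l=\max(0,1-(l-1)\Omega)$ yields $|r-1|\le C\Omega$. Since
$\re(r-\Sigma_L)\ge k'$, we get $\im x_1(z_*)\le C\Omega$. For both boundary
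conditions the contribution is thus at most $C\delta^\alpha\ell^{-\alpha}$.

\medskip\noindent{\it Intermediate frequencies.}
Let $\lambda\ell>1/\delta$ and $\w\le\w_0$, with $\w_0$ and $\delta$ small. For
free ends $\cA\le C(1-|b_N|^2)^{7/8}$. For fixed ends, Eq.~(\ref{apriori}) with
$n=\lceil1/\lambda\rceil\le N/2$ bounds the conditional average by
$C\ep_L^{1/8}y^{7/8}$. In both cases Eq.~(\ref{decay}) gives
\[
\av\cA\le C\w^{2\beta-2}\big[e^{-c\w^2\ell}+(\eta/\w^{2\beta})^{7/8}\big].
\]
The integral over this range is at most
$C\ell^{-\alpha}(e^{-c/\delta}+\delta^{1/4})$.

\medskip\noindent{\it High frequencies.}
Let $n=\lceil\ell^{1/4}\rceil$. By Eq.~(\ref{flux}),
\[
\cA=8\g_L\w^2\eta\sum_{l\le n}m_l|x_l|^2+4\g_L\w J_n .
\]
An impulse at site $l$ supplies the energy $1/2m_l$, so
$\g_L\int_0^\infty\dot G_{1l}^2dt\le1/2m_l$. By the symmetry of $G$ and
Parseval's identity, the first term integrates to at most
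$4\pi\eta n=o(\ell^{-\alpha})$.

For $\w$ above a large constant $\w_1$, induction from the right gives
$|x_{l-1}/x_l|\ge m_-\w^2/2$ for $1\le l\le N$. Then
$\w J_n\le C(C/\w)^{4(n-1)}$, whose integral is exponentially small in $n$.

For $\w_0\le\w\le\w_1$ put $\mathbf x_l=(x_l,x_{l+1})$. Since $|\mathbf x_0|$ is
bounded,
\[
4\g_L\w J_n\le\min(1,\,C|\mathbf x_n|^2/|\mathbf x_0|^2).
\]
Here $\mathbf x_0=\Pi_n\mathbf x_n$, where $\Pi_n$ is the product of the
transfer matrices of Eq.~(\ref{rec}) for $m_1,\dots,m_n$. It is independent of
the direction of $\mathbf x_n$.

For real $z>0$ these matrices generate a noncompact, strongly irreducible group
\cite{MI}. By Furstenberg's theorem \cite{BL}, $n^{-1}\av{\ln|\Pi_n\mathbf e|}$
converges to a positive limit, uniformly over real unit vectors $\mathbf e$. By
taking real or imaginary parts, we find $n_1$ with
$\av{\ln|\Pi_{n_1}\mathbf e|}\ge1$ for all complex unit vectors. By continuity
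and Taylor expansion there is a small $\varsigma>0$ such that
$\av{|\Pi_{n_1}\mathbf e|^{-\varsigma}}\le1-\varsigma/4$ in a complex
neighbourhood of $z$. Iterating, and covering $[\w_0,\w_1]$ by finitely many
such neighbourhoods, we obtain $\av{\w J_n}\le Ce^{-cn}$ for small $\eta$. The
high frequencies thus contribute $o(\ell^{-\alpha})$, which completes the proof
of Eq.~(\ref{window}).

\begin{thebibliography}{99}
\bibitem{GK} M. S. Green, J. Chem. Phys. {\bf 22}, 398 (1954); R. Kubo,
M. Yokota and S. Nakajima, J. Phys. Soc. Jpn. {\bf 12}, 1203 (1957).
\bibitem{KDN} A. Kundu, A. Dhar and O. Narayan, J. Stat. Mech. (2009) L03001.
\bibitem{Kundu} A. Kundu, {\it Time auto-correlation function and Green-Kubo
formula: A study on disordered harmonic chain}, arXiv:1009.0366.
\bibitem{RG} R. J. Rubin and W. L. Greer, J. Math. Phys. {\bf 12}, 1686 (1971).
\bibitem{CL} A. Casher and J. L. Lebowitz, J. Math. Phys. {\bf 12}, 1701 (1971).
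\bibitem{Dhar} A. Dhar, Phys. Rev. Lett. {\bf 86}, 5882 (2001).
\bibitem{Ver} T. Verheggen, Commun. Math. Phys. {\bf 68}, 69 (1979).
\bibitem{AH} O. Ajanki and F. Huveneers, Commun. Math. Phys. {\bf 301}, 841
(2011).
\bibitem{KSD} A. Kundu, S. Sabhapandit and A. Dhar, J. Stat. Mech. (2011)
P03007; K. Saito and A. Dhar, arXiv:1012.0622.
\bibitem{Fog} H. C. Fogedby, {\it Aspects of the disordered harmonic chain},
arXiv:2103.10848.
\bibitem{White} B. White, P. Sheng, Z. Q. Zhang and G. Papanicolaou, Phys. Rev.
Lett. {\bf 59}, 1918 (1987).
\bibitem{TB} M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. {\bf 85}, 3388
(2000).
\bibitem{GV} M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl.
{\bf 4}, 391 (1959).
\bibitem{KVV} E. Kritchevski, B. Valk\'o and B. Vir\'ag, Commun. Math. Phys.
{\bf 314}, 775 (2012).
\bibitem{TC} C. Texier and A. Comtet, Phys. Rev. Lett. {\bf 82}, 4220 (1999).
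\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, Vol.~II (Wiley, 1971), Sec.~XIII.1.
\bibitem{MI} H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. {\bf 45}, 56
(1970).
\bibitem{Duf} D. Dufresne, Scand. Actuar. J. {\bf 1990}, 39 (1990).
\bibitem{KP} T. G. Kurtz and P. Protter, Ann. Probab. {\bf 19}, 1035 (1991).
\bibitem{PK} P. Pradhan and N. Kumar, Phys. Rev. B {\bf 50}, 9644 (1994).
\bibitem{BBM} V. Bally, M.-P. Bavouzet and M. Messaoud, Ann. Appl. Probab.
{\bf 17}, 33 (2007).
\bibitem{BL} P. Bougerol and J. Lacroix, {\it Products of Random Matrices with
Applications to Schr\"odinger Operators} (Birkh\"auser, 1985), Part A,
Chaps.~II and III.
\end{thebibliography}
\end{document}
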